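\documentclass[a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\usepackage[colorlinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}

\begin{document}

\title{On the density of intermediate $\beta$-shifts of finite type for a fixed base}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that, for $\beta\in(1,2)$, the parameters $\alpha$ for which the intermediate $\beta$-shift $\Omega_{\beta,\alpha}$ is of finite type are dense in $[0,2-\beta]$ if and only if $\beta$ is a Pisot or a Salem number. This completely answers a question of Li, Sahlsten, Samuel and Steiner. We also prove the conjecture of Bruin, Carminati and Kalle that, for every Pisot number $\beta$, the map $x\mapsto\beta x+\alpha \bmod 1$ has matching for almost every $\alpha$.
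\end{abstract}

\maketitle

\section{Introduction and statement of main results}

Expansions in a non-integer base $\beta$ go back to R\'enyi \cite{R} and Parry \cite{P60,P64}, and a recurring theme is that their combinatorics reflect the arithmetic of $\beta$. This article concerns the expansions generated by the maps $T_{\beta,\alpha}\colon x\mapsto\beta x+\alpha\bmod 1$, where
\[
(\beta,\alpha)\in\Delta:=\{(\beta,\alpha)\in\R^2: 1<\beta<2 \text{ and } 0\le\alpha\le 2-\beta\}.
\]
Such a map has a single discontinuity, at $p=(1-\alpha)/\beta$. Coding orbits by their position relative to $p$ gives the \textsl{intermediate $\beta$-shift} $\Omega_{\beta,\alpha}\subseteq\{0,1\}^{\mathbb N}$. It is \textsl{of finite type} if it is defined by finitely many forbidden words.

Parry \cite{P60} showed that the parameters of finite type are dense on the line $\alpha=0$, and Li, Sahlsten, Samuel and Steiner \cite{LSSS} showed that they are dense in $\Delta$. Both approximations change $\beta$. It was asked in \cite{LSSS} whether one can keep $\beta$ fixed, provided that it is a root of a Perron number. Quackenbush, Samuel and West \cite{QSW} proved that one can if $\beta$ is a multinacci number, that is, if $\beta^m=\beta^{m-1}+\dots+\beta+1$ for some $m\ge2$. Sun, Li and Ding \cite{SLD} observed that some Perron numbers admit no parameter of finite type. They also showed that the question is equivalent to the corresponding one for \textsl{matching}, the property that $T_{\beta,\alpha}^n(0)=T_{\beta,\alpha}^n(1)$ for some $n\ge1$.

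We determine all bases for which the answer is positive. Recall that an algebraic integer $\beta>1$ is a \textsl{Pisot number} if its other conjugates lie in the open unit disc. It is a \textsl{Salem number} if they lie in the closed unit disc, with at least one on the unit circle.

\begin{theorem}\label{thm:main}
For $\beta\in(1,2)$, the following are equivalent.
\begin{enumerate}
\item The set of $\alpha$ for which $\Omega_{\beta,\alpha}$ is of finite type is dense in $[0,2-\beta]$.
\item The set of $\alpha$ for which $T_{\beta,\alpha}$ has matching is dense in $[0,2-\beta]$.
\item $\beta$ is a Pisot number or a Salem number.
\end{enumerate}
\end{theorem}

For Pisot numbers we prove more, and without the restriction to $\Delta$.

\begin{theorem}\label{thm:pisot}
If $\beta>1$ is a Pisot number, then $T_{\beta,\alpha}$ has matching for Lebesgue almost every $\alpha\in\R$.
\end{theorem}

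This was conjectured by Bruin, Carminati and Kalle \cite{BCK}, who proved it for quadratic Pisot numbers and for the tribonacci number. Multinacci numbers were studied further in \cite{BKe}, and Dajani and Huang \cite{DH} settled the case of generalised multinacci numbers. For Salem numbers, \cite{BCK} gives examples of matching and numerical evidence. To our knowledge, density was not known for any Salem number.

Theorem~\ref{thm:pisot} is proved in Section~\ref{sec:pisot}, by enlarging a maximal family of orbits that never meet. The use of such families is inspired by the coincidence rank of Pisot substitutions \cite{BKw,Ba}. The implication (1)$\Rightarrow$(3) is proved in Section~\ref{sec:nec}. Like Schmidt's theorem on periodic expansions \cite{Sch}, it rests on evaluating expansions at a conjugate of $\beta$. Salem numbers are treated in Section~\ref{sec:salem}. There, the conjugates of the difference of two orbits behave like a random walk, as in Boyd's heuristic model \cite{Bo}, and we show that this walk can be steered. The argument gives density only, and leaves open for which Salem numbers matching holds for almost every $\alpha$.

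\section{Preliminaries}

We write $|A|$ for the Lebesgue measure of a set $A$, and $\|x\|$ for the distance from $x$ to $\Z$. The letters $c$ and $C$ denote positive constants which may change from line to line.

\subsection{Expansions and matching}

Fix $\beta>1$. For $\alpha\in\R$ we regard $T=T_\alpha=T_{\beta,\alpha}$ as a map from $\R$ to $[0,1)$. The \textsl{digits} of $x$ are $\omega_k(x):=\lfloor\beta T^{k-1}x+\alpha\rfloor$, so that
\begin{equation}\label{eq:orbit}
T^nx=\beta^nx+\frac{\beta^n-1}{\beta-1}\,\alpha-\sum_{k=1}^n\omega_k(x)\beta^{n-k}.
\end{equation}
Put $a_n:=T^n0$, $b_n:=T^n1$ and $d_n:=b_n-a_n\in\Z[\beta]$. If $\alpha\notin\Q(\beta)$, then $T^nx\neq0$ for all $x\in\Z[\beta]$ and $n\ge1$.

We say that $x$ and $y$ \textsl{coalesce}, and write $x\sim y$, if $T^nx=T^ny$ for some $n$. This is an equivalence relation, and matching means $0\sim1$. The first $n$ digits do not change when $x$ or $\alpha$ is slightly increased. Hence $x\sim y$ persists when $\alpha$ is slightly increased, and when $x$ and $y$ are increased by the same small amount.

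A \textsl{branch of order $n$} is an open interval on which the first $n$ digits are constant. Its \textsl{image} is its image under $T^n$. By induction, a maximal branch of order $n$ in $(0,1)$ has image $(a_i,b_j)$ for some $i,j\le n$. Another induction gives
\begin{equation}\label{eq:shadow}
T^n_{\alpha+(\beta-1)h}(x)=T^n_\alpha(x+h)-h,\qquad\text{provided that } T^k_\alpha(x+h)-h\in[0,1)\text{ for }1\le k\le n.
\end{equation}

\subsection{Intermediate $\beta$-shifts of finite type}

Let $\beta\in(1,2)$ and $\alpha\in(0,2-\beta)$. Let $T^\pm\colon[0,1]\to[0,1]$ agree with $T$ away from $p$, with $T^+p=0$ and $T^-p=1$. The expansion $\tau^\pm(x)\in\{0,1\}^{\mathbb N}$ codes the $T^\pm$-orbit of $x$ by $0$ to the left of $p$ and by $1$ to the right. The point $p$ itself is coded by $1$ in $\tau^+$ and by $0$ in $\tau^-$. The shift $\Omega_{\beta,\alpha}$ consists of all these expansions, and $\tau^\pm(p)$ are its \textsl{kneading invariants}.

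\begin{theorem}[\cite{LSS}]\label{thm:LSS}
For $\alpha\in(0,2-\beta)$, the shift $\Omega_{\beta,\alpha}$ is of finite type if and only if both kneading invariants are periodic.
\end{theorem}

The implication (2)$\Rightarrow$(1) of Theorem~\ref{thm:main} is due to \cite{SLD}, and we recall a short proof. Arbitrarily near a matching parameter in $(0,2-\beta)$ there is an open interval $J$ on which $a_M=b_M$ and the first $M$ digits of $0$ and $1$ are constant. By \eqref{eq:orbit} there is a least $n\ge1$ such that $a_n=0$ for some $\alpha\in J$, and $n>M$. For this $\alpha$, the orbits of $0$ and $1$ both first reach $p$ at time $n-1$. Thus both kneading invariants are periodic.

\subsection{Transitivity and mixing}

We use two known results. The first is due to Palmer and Glendinning, and explicit formulas are given in \cite{QSW}.

\begin{theorem}[\cite{G,Pal}]\label{thm:renorm}
Let $\beta\in(1,2)$. The $\alpha\in[0,2-\beta]$ for which $T_{\beta,\alpha}$ is not topologically transitive lie in finitely many closed intervals with the following property. For each non-degenerate one, there are $n\ge2$ with $\beta^n<2$ and an affine bijection $\alpha\mapsto\alpha'$ from it onto $[0,2-\beta^n]$, such that $x\mapsto(\beta-1)x+\alpha$ conjugates $T_{\beta^n,\alpha'}$ to the restriction of $T^n_{\beta,\alpha}$ to $[\alpha,\alpha+\beta-1]$.
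\end{theorem}

The second combines the spectral decomposition of the transfer operator \cite{HK}, the fact that the support of an invariant density is a finite union of intervals on which the density is bounded below \cite[Chapter 8]{BG}, and Parry's formula \cite{P64}.

\begin{theorem}\label{thm:mixing}
Let $(\beta,\alpha)\in\Delta$ and let $T$ be transitive. Then $[0,1]$ is the union of sets $A_i$, $i\in\Z/q\Z$, which are finite unions of intervals and have disjoint interiors, such that for each interval $I\subseteq A_i$ and all large $n$ we have $T^nI=A_{i+n}$ up to a finite set.

If $q=1$, then $T$ has a unique absolutely continuous invariant probability measure. It is mixing and equivalent to Lebesgue measure, and for $0<\alpha<2-\beta$ its density is a multiple of
\[
f(x):=\sum_{k\ge0}\beta^{-k}\big(\mathbf 1_{x<b_k}-\mathbf 1_{x<a_k}\big).
\]
Moreover, there are $\bar\omega\in[0,1]$ and $\vartheta<1$ with $\big|\int_I(\omega_k(x)-\bar\omega)\,dx\big|\le C\vartheta^k$ for all $k$ and all intervals $I\subseteq[0,1]$.
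\end{theorem}

\subsection{Counting branches}

We return to general $\beta>1$. The next two lemmas are versions of the usual growth lemma for piecewise expanding maps. Fix $\theta\in(1,\beta)$ and an integer $L$ with $\theta^L>3$. Call $\alpha_0$ \textsl{regular} if $a_k\ne0$ and $b_k\ne0$ for $1\le k\le L$. The other parameters form a locally finite subset of $\Q(\beta)$.

\begin{lemma}\label{lem:count}
Each regular $\alpha_0$ lies in an open interval $U$ for which there are $\eta_*,C>0$ with the following properties. Let $t\mapsto(\alpha(t),x(t))\in U\times\R$ be affine on an interval.
\begin{enumerate}
\item If $x(t)$ varies by less than $\eta_*$, then the word formed by the first $L$ digits takes at most two values.
\item If $x(t)+\alpha(t)/(\beta-1)$ varies by $w$, then the word formed by the first $n$ digits takes at most $C(\theta^n+\beta^nw)$ values, each of them on an interval.
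\end{enumerate}
\end{lemma}

\begin{proof}
Take $U$ and $\eta_*$ small, and let $k\le L$ be the first index at which the digit is not constant. This digit takes two values, according to which $T^kx$ is close to $0$ or to $1$. By regularity, the next $L$ digits are those of $0$ or of $1$ at $\alpha_0$. This proves (1).

Each word is defined by affine inequalities, and so occurs on an interval. Let $N_n$ be the number of words of length $n$. By \eqref{eq:orbit}, the variations of $T^nx$ over the $N_n$ intervals add up to at most $\beta^nw+C$. So (1) applies to $T^nx$ on all but $C(1+\beta^nw)$ of them, and each remaining interval splits into boundedly many parts in $L$ steps. Thus $N_{n+L}\le2N_n+C(1+\beta^nw)$, which gives (2).
\end{proof}

\begin{lemma}\label{lem:free}
Given $U$ as above, there is $\ell\in(0,\eta_*/2)$ such that the following holds. Call $n$ \textup{free} for $x$ if
\[
\|T^kx\|\ge3\ell\beta^{k-n}\qquad\text{for }1\le k\le n.
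\]
Let $I$ be either a bounded interval of points $x$, with $\alpha\in U$ fixed, or an interval of parameters in $U$, with $x$ fixed. If $n\ge C(1+|\log|I||)$, then $n$ is free on at least nine tenths of $I$.
\end{lemma}

\begin{proof}
In both cases $T^kx$ is affine with slope at least $\beta^{k-1}$ on each of $C(\theta^k+\beta^k|I|)$ intervals. So $n$ fails to be free on a set of measure at most
\[
C\ell\sum_{k\le n}(\theta^k+\beta^k|I|)\beta^{-n}\le C\ell\big((\theta/\beta)^n+|I|\big).\qedhere
\]
\end{proof}

\subsection{Segments}

Fix $U$, $\ell$ and $\alpha\in U$. A \textsl{segment} $S=(I,\delta)$ is a set of pairs $\{(x,x+\delta):x\in I\}$, where $I$ and $I+\delta$ are open subintervals of $(0,1)$. It has \textsl{length} $|I|$ and \textsl{difference} $\delta$, and it is \textsl{long} if $|I|\ge2\ell$. The long segments, parametrised by $\delta$ and the endpoints of $I$, form a compact family.

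Suppose that $I'\subseteq I$ and that $I'$ and $I'+\delta$ are branches of order $n$. Then the image of $(I',\delta)$ under $T^n\times T^n$ is a segment, which we call the \textsl{descendant} of $S$ at time $n$ produced by $I'$. It has \textsl{margin} $\rho$ if $\|T^kx\|\ge\rho$ and $\|T^k(x+\delta)\|\ge\rho$ for all $x\in I'$ and $1\le k\le n$.

\begin{lemma}\label{lem:path}
For each $\varepsilon>0$ there are $n_0$ and $\rho>0$ such that every segment of length at least $\varepsilon$ has, at each time $n\ge n_0$, a descendant of length $4\ell$ and margin $\rho$. It is reached through a chain of long descendants with time gaps less than $2n_0$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:free}, for $n\ge n_0$ there is $x$ in the middle half of $I$ such that $n$ is free for $x$ and $x+\delta$. The interval $x+\beta^{-n}(-2\ell,2\ell)$ produces a descendant of length $4\ell$ and margin $\ell\beta^{-n}$. Now concatenate such steps with $n\in[n_0,2n_0)$.
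\end{proof}

\section{Proof of Theorem \ref{thm:pisot}}\label{sec:pisot}

Let $\beta>1$ be arbitrary, and fix $U$ and $\ell$ as above. Let $W$ be one of the intervals $[-\ell,\ell]$, $[0,2\ell]$ and $[-2\ell,0]$. We call $n\ge1$ a \textsl{$W$-time} of $(x,y)$ if each of $x+\beta^{-n}W$ and $y+\beta^{-n}W$ is contained in a branch of order $n$. A time which is free for $x$ and $y$ is a $W$-time.

\begin{proposition}\label{prop:infinite}
For almost every $\alpha\in U$, either $T$ has matching, or $d_n$ takes infinitely many values along the $[-\ell,\ell]$-times of $(0,1)$.
\end{proposition}

Fix a finite set $\mathcal D=-\mathcal D\subset\Z[\beta]\setminus\{0\}$. Call a segment \textsl{confined} if all of its descendants of length greater than $2\ell$ have their difference in $\mathcal D$. Call a pair confined if it belongs to a confined segment. Descendants of confined segments are confined. Confined pairs do not coalesce, by Lemma~\ref{lem:path} and since $0\notin\mathcal D$.

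\begin{lemma}\label{lem:confined}
For almost every $\alpha\in U$, the following holds for all $x,y\in\Z[\beta]$ and each $W$. If $T^ny-T^nx\in\mathcal D$ for all large $W$-times $n$ of $(x,y)$, then $(T^nx,T^ny)$ is confined for all large $n$.
\end{lemma}

\begin{proof}
Fix $x$, $y$, $W$ and $n_0$. Let $A$ be the set of $\alpha\in U\setminus\Q(\beta)$ such that $T^ny-T^nx\in\mathcal D$ for all $W$-times $n\ge n_0$. By Lemma~\ref{lem:free}, the parameters for which infinitely many times are free for both $x$ and $y$ fill at least four fifths of every subinterval of $U$. Hence they have full measure, and it suffices to consider such a parameter $\alpha\in A$ which is a density point of $A$.

Along a sequence of free times $n$, the difference $T^ny-T^nx$ is a constant $d$, and $T^nx$ converges to some $x_*$. We claim that $S=((x_*-\ell,x_*+\ell),d)$ is confined. This proves the lemma, since the orbits of $x$ and $y$ avoid the discontinuities.

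Suppose that $I'$ produces a descendant of $S$ at time $j$, of length greater than $2\ell$ and with difference outside $\mathcal D$. Choose an open interval $I''$ such that the closure of $I''+\beta^{-j}W$ lies in $I'$. For large $n$ in our sequence, consider the parameters
\[
\alpha'=\alpha+(\beta-1)h,\qquad\text{where } T_\alpha^nx+\beta^nh\in I''.
\]
For $t$ in a small neighbourhood of $\beta^{-n-j}W$, both $|h|$ and $|h+t|$ are at most $(\ell+o(1))\beta^{-n}$. Hence \eqref{eq:shadow} applies to $x+t$ and $y+t$ up to time $n+j$. Indeed, it applies up to time $n$ because $n$ is free, and afterwards by the choice of $I''$ and because $h\to0$. So, for $\alpha'$, the time $n+j$ is a $W$-time with difference outside $\mathcal D$, and $\alpha'\notin A$. These $\alpha'$ fill an interval of length $c\beta^{-n}$ within $C\beta^{-n}$ of $\alpha$. This is impossible at a density point.
\end{proof}

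\begin{proof}[Proof of Proposition~\ref{prop:infinite}]
Let $\alpha\notin\Q(\beta)$ satisfy Lemma~\ref{lem:confined} for each of the countably many sets $\mathcal D$. Suppose that the conclusion fails. Then, for some $\mathcal D$, we have $d_n\in\mathcal D$ at all $[-\ell,\ell]$-times of $(0,1)$. Call $\{u_1,\dots,u_N\}\subset(0,1)$ a \textsl{clique} if all pairs $(u_i,u_j)$ with $i\ne j$ are confined and satisfy $u_j-u_i\in\Z[\beta]$. Small translates of a clique are cliques.

Cliques have bounded size. Indeed, by Lemma~\ref{lem:free} there are a small $t$ and a large $n$ such that $n$ is free for at least half of the points $u_i+t$. The images of these points under $T^n$ have all their differences in $\mathcal D$. Thus $N\le2(\#\mathcal D+1)$.

Take a clique of maximal size $N$, and let $t$ range over a small open interval about $0$. Let $n\ge1$ be least such that $T^n(u_i+t_*)=0$ for some $i$ and some $t_*$ in this interval, say with $i=1$. As confined pairs do not coalesce, the points $y_j:=T^n(u_j+t_*)$, $2\le j\le N$, lie in $\Z[\beta]\cap(0,1)$, and they form a clique.

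Taking $t$ just above and just below $t_*$, we see that the segments $((0,\varepsilon),y_j)$ and $((1-\varepsilon,1),y_j-1)$ are confined for small $\varepsilon$. So Lemma~\ref{lem:confined} applies to $(0,y_j)$ with $W=[0,2\ell]$, and to $(1,y_j)$ with $W=[-2\ell,0]$. By assumption it also applies to $(0,1)$ with $W=[-\ell,\ell]$. A late iterate of $\{0,1,y_2,\dots,y_N\}$ is therefore a clique of size $N+1$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:pisot}]
By \eqref{eq:orbit}, $d_n$ is a polynomial in $\beta$ with bounded integer coefficients, and $|d_n|\le1$. If $\beta$ is a Pisot number, then all conjugates of the algebraic integer $d_n$ are bounded, so $d_n$ takes finitely many values. Now apply Proposition~\ref{prop:infinite} to countably many intervals $U$ covering the regular parameters.
\end{proof}

\section{Proof of Theorem \ref{thm:main}: necessity}\label{sec:nec}

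Assume (1). If both kneading invariants are periodic, with common period $N$, then
\begin{equation}\label{eq:poly}
\sum_{k=1}^N\big(\tau^+(p)_k-\tau^-(p)_k\big)\beta^{N-k}=0,
\end{equation}
because both expand the same point. The leading coefficient is $1$, so $\beta$ is an algebraic integer. Suppose that it has a conjugate $\gamma\ne\beta$ with $|\gamma|>1$. We derive a contradiction in three steps.

\smallskip
\textsl{Step 1. For every $\alpha\in(0,2-\beta)$,}
\begin{equation}\label{eq:kneading}
\sum_{k\ge1}\tau^+(p)_k\gamma^{-k}=\sum_{k\ge1}\tau^-(p)_k\gamma^{-k}.
\end{equation}
If both invariants are periodic, this follows by conjugating \eqref{eq:poly}. So it holds for a dense set of $\alpha$. As functions of $\alpha$, the word $\tau^+(p)$ is right-continuous and $\tau^-(p)$ is left-continuous. Each is continuous where it is not periodic, since the corresponding orbit then never returns to $p$. Hence \eqref{eq:kneading} follows at the remaining parameters by taking a one-sided limit.

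\smallskip
\textsl{Step 2. Put $\Xi:=1/(\beta-1)$. There is a continuous function $h\colon(0,\Xi)\to\mathbb C$ such that}
\begin{equation}\label{eq:h}
h(u+1)=h(u)+1\qquad\text{and}\qquad h(\beta u-e)=\gamma h(u)-e\quad(e=0,1),
\end{equation}
\textsl{whenever the arguments lie in $(0,\Xi)$.}

The words $\tau^\pm(x)$ are either equal or consist of a common prefix followed by $\tau^\pm(p)$. By Step~1, the number $h_\alpha(x):=\sum_k\tau^\pm(x)_k\gamma^{-k}$ does not depend on the sign. Since $\tau^\pm(x)$ are the one-sided limits of the expansions of nearby points, $h_\alpha$ is continuous on $[0,1]$.

Fix $u\in(0,\Xi)$, and consider $\alpha\mapsto h_\alpha(u-\Xi\alpha)$ on the interval of those $\alpha\in(0,2-\beta)$ with $u-\Xi\alpha\in[0,1]$. Along this path, the one-sided limits of the expansions are again $\tau^\pm$, by \eqref{eq:orbit}. So the function is continuous. Apply Lemma~\ref{lem:count} with $\theta<|\gamma|$ and $w=0$. Near a regular parameter, the range of our function is covered by $C\theta^n$ sets of diameter $C|\gamma|^{-n}$, for every $n$. Being connected, this range is a point. Only finitely many parameters in $(0,2-\beta)$ are not regular, so the function is constant. Call its value $h(u)$.

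The function $h$ is continuous because each $h_\alpha$ is. By \eqref{eq:kneading} we have $h_\alpha(1)=h_\alpha(0)+1$, which is the first identity in \eqref{eq:h}. The second holds when $e$ is the first digit of $u-\Xi\alpha$, and it follows for the other value of $e$ from the first identity.

\smallskip
\textsl{Step 3. No such function exists.} Call $\delta\in(0,\Xi)$ a \textsl{period} if $h(u+\delta)-h(u)$ is constant on $(0,\Xi-\delta)$. By \eqref{eq:h}, the number $1$ is a period. Also by \eqref{eq:h}, if $\delta$ is a period, then so are $\beta\delta$ and $|\beta\delta-1|$ whenever they lie in $(0,\Xi)$.

Starting from $\delta=1$, replace $\delta$ by $\beta\delta-1$ as long as $\beta\delta>1$. Since $1<\Xi$, this ends with a period satisfying $\beta\delta\le1$. Equality would make $\beta$ a multinacci number, and these are Pisot numbers. So $\beta\delta$ and $1-\beta\delta$ are periods with sum $1<\Xi$. Their ratio is irrational, since $\beta\delta$ is an algebraic integer in $(0,1)$.

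We now argue as Fine and Wilf \cite{FW}. If $\delta_1<\delta_2$ are periods with $\delta_1+\delta_2<\Xi$, then $\delta_2-\delta_1$ is a period. Indeed, one can pass from $u$ to $u+\delta_2-\delta_1$ inside $(0,\Xi)$ through one of $u+\delta_2$ and $u-\delta_1$. The Euclidean algorithm thus gives arbitrarily small periods, and so the continuous function $h$ is affine. By \eqref{eq:h} its slope is $1$, and then $\gamma=\beta$. This contradiction proves (1)$\Rightarrow$(3).\qed

\section{Proof of Theorem \ref{thm:main}: sufficiency}\label{sec:salem}

It remains to prove (3)$\Rightarrow$(2). For Pisot numbers this follows from Theorem~\ref{thm:pisot}. Suppose, for a contradiction, that $\beta\in(1,2)$ is a Salem number and that no parameter in an open interval $J\subset(0,2-\beta)$ has matching.

If $J$ meets the interior of one of the intervals in Theorem~\ref{thm:renorm}, then the Salem number $\beta^n\in(1,2)$ also has an interval without matching, since the conjugacy sends $0$ and $1$ to $a_1$ and $b_1$. This replacement can be made only finitely often. We may therefore assume that $T_\alpha$ is transitive for all $\alpha\in J$, and that $J$ lies in an interval $U$ as in Lemma~\ref{lem:count}.

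The plan is as follows. We first show that pairs of orbits can be steered. Together with the absence of matching, this produces an open set of pairs in which coalescence is forbidden. We deduce that late coalescence is very rare. Finally, we show that this is incompatible with the jumps of the invariant density.

\subsection{Notation and covering}

The number $\beta$ is a unit of even degree $D\ge4$. Its other conjugates are $1/\beta$ and $(D-2)/2$ complex conjugate pairs on the unit circle. None of these is a root of unity, and every power $\beta^N$ again has degree $D$.

For $\lambda\in\Q(\beta)$, let $\lambda^*$ be its image under $\beta\mapsto1/\beta$. Let $\psi(\lambda)\in V:=\mathbb C^{(D-2)/2}$ list its images under one embedding from each complex pair. We view $V$ as a real Euclidean space, on which $\Gamma:=\psi(\beta)$ acts isometrically by coordinatewise multiplication. The map $\lambda\mapsto(\lambda,\lambda^*,\psi(\lambda))$ embeds $\Z[\beta]$ as a lattice. Hence, for each $C_0$, uniformly in $w\in\R$ and $N\ge1$,
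\begin{equation}\label{eq:lattice}
\#\{\lambda\in\Z[\beta]:|\lambda-w|\le C_0,\ |\lambda^*|\le C_0,\ |\psi(\lambda)|\le N\}\le CN^{D-2}.
\end{equation}
Put $B:=\beta/(\beta-1)$ and $\Lambda:=\{d\in\Z[\beta]:|d|\le1,\ |d^*|\le B\}$. If $x,y\in[0,1]$ and $y-x\in\Lambda$, then $Ty-Tx\in\Lambda$. In particular $d_n\in\Lambda$ for all $n$.

Until Section~\ref{sec:end} we fix $\alpha\in J\setminus\Q(\beta)$ satisfying Proposition~\ref{prop:infinite}, and constants may depend on it. Thus
\begin{equation}\label{eq:unbounded}
|\psi(d_j)|\text{ is unbounded along the $[-\ell,\ell]$-times $j$ of $(0,1)$.}
\end{equation}
By \eqref{eq:orbit} and the absence of matching, the points $a_0,b_0,a_1,b_1,\dots$ are all distinct.

\begin{lemma}\label{lem:cover}
In Theorem~\ref{thm:mixing} we have $q=1$. Moreover, the following hold.
\begin{enumerate}
\item For every open interval $I\subseteq(0,1)$ and all large $n$, the images of the branches of order $n$ in $I$ cover $(0,1)$. One value $n=n_1$ serves for all $I$ with $|I|\ge\ell/2$.
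\item For each compact subset of $(0,1)$ there is $r>0$ with the following property. Let $X$ be an open interval of length at most $r$ in this set, and let $I\subseteq(0,1)$ be an open interval. Then, for all large $n$, the branches of order $n$ in $I$ with image $X$ have total length at least $c(I,X)>0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $y\in(0,1)$. It is missing from one of the sequences $(a_k)$ and $(b_k)$, say the first; the other case is symmetric. Some interval $(y,y+\varepsilon)$ lies in a set $A_j$. Let $I\subseteq A_i$, and let $I_0$ be an interval with closure in $I$. For large $n\equiv j-i \pmod q$, some branch of order $n$ in $I_0$ has an image containing an interval $(y,y+\varepsilon')$.

Extend this branch to a maximal branch in $(0,1)$. The left endpoint of its image is some $a_k\neq y$. So $y$ lies in this image, and its preimage lies in $I$. In particular, $y$ is not a boundary point between two of the sets $A_j$. As $y$ was arbitrary, $q=1$, and (1) follows. For the uniformity, use a finite grid of intervals.

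For (2), let $r$ be a common Lebesgue number of the covers given by (1), at time $n_1$, for the grid intervals. By Lemma~\ref{lem:free}, for large $n$, at least half of $I$ is covered by maximal branches of order $n-n_1$ in $I$ with images of length at least $\ell$. Each of these images contains a branch of order $n_1$ with image $X$.
\end{proof}

\subsection{Steering}

For an interval $I\subseteq(0,1)$ and a segment $S=(I,\delta)$, define
\[
m(I):=\sum_{k\ge1}\Gamma^{-k}\,\frac1{|I|}\int_I(\omega_k(x)-\bar\omega)\,dx\in V,\qquad m(S)=m(I,\delta):=m(I)-m(I+\delta).
\]
By Theorem~\ref{thm:mixing},
\begin{equation}\label{eq:mbound}
|m(I)|\le C(1+|\log|I||),
\end{equation}
and $|I|\,m(I)$ is the increment over $I$ of a continuous function $H\colon[0,1]\to V$.

If $I'\subseteq I$ produces a descendant $S'$ at time $n$ with difference $\delta'$, then its \textsl{displacement} is
\[
z:=\psi(\beta^{-n}\delta'-\delta)=\sum_{k=1}^n\big(\omega_k(x)-\omega_k(x+\delta)\big)\Gamma^{-k}\qquad(x\in I').
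\]
From the definitions,
\begin{equation}\label{eq:cocycle}
m(I',\delta)=z+\Gamma^{-n}m(S'),\qquad\text{and}\qquad\psi(\delta')=\Gamma^n(\psi(\delta)+z)\ \text{ if }\delta\in\Q(\beta).
\end{equation}
Call $I'$ \textsl{good} for $S$ if its closure lies in $I$ and it produces a long descendant, at a positive time and with a positive margin.

\begin{lemma}\label{lem:m}
\leavevmode
\begin{enumerate}
\item For each segment $S=(I,\delta)$, the vector $m(S)$ lies in the closed convex hull of the vectors $m(I',\delta)$ with $I'$ good.
\item There is $\eta_0>0$ such that, for every long segment $(I,\eta)$ with $0<|\eta|\le\eta_0$ and every unit vector $v$, some interval $I'\subseteq I$ satisfies $\langle m(I',\eta),v\rangle>0$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Subdivide $I$ according to the digits of $x$ and $x+\delta$. Stop subdividing a piece at the first time $n\ge1$ at which its image is longer than $2\ell$. By Lemma~\ref{lem:count}(1), an unstopped piece splits into at most three pieces in $L$ steps. So at time $n$ there are at most $C\theta^n$ unstopped pieces, each of length at most $\beta^{-n}$. By \eqref{eq:mbound}, their contribution to $|I|\,m(S)$ tends to zero. Hence $m(S)$ is a limit of averages of $m(I',\delta)$ over stopped pieces, and these become good when slightly shrunk.

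(2) We first show that $\langle m(I'),v\rangle$ is unbounded over the subintervals $I'$ of any given interval. By Lemma~\ref{lem:cover}, the given interval contains an interval $X$ which contains two disjoint branches of the same order $N$ with image $X$. The values $\lambda_0$ and $\lambda_1$ of $\sum_{k\le N}\omega_k\beta^{-k}$ on these branches are distinct. The interval $I'$ which follows the branches $i_0,\dots,i_{n-1}\in\{0,1\}$ in turn satisfies
\[
m(I')=\sum_{j<n}i_j\,\Gamma^{-jN}\psi(\lambda_1-\lambda_0)+O(1),
\]
since geometric sums of $\Gamma^{-1}$ and $\Gamma^{-N}$ are bounded. No coordinate of $\psi(\lambda_1-\lambda_0)$ vanishes. So $\langle\Gamma^{-jN}\psi(\lambda_1-\lambda_0),v\rangle$ is a non-trivial linear combination of the $j$-th powers of distinct numbers of modulus one, and does not tend to zero. A suitable choice of the $i_j$ now makes $\langle m(I'),v\rangle$ unbounded.

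Suppose that (2) fails for $I_k\to I$, $v_k\to v$ and $\eta_k\to0$, where we may take all $\eta_k$ of the same sign. Then $t\mapsto\langle H(t+\eta_k)-H(t),v_k\rangle$ is non-decreasing on $I_k$. Add translates of this function and pass to the limit. We find that $t\mapsto\langle H(t+\eta)-H(t),v\rangle$ is non-decreasing on $I\cap(I-\eta)$ for every $\eta$ of that sign. Thus $\langle H,v\rangle$ is convex or concave on $I$, and so locally Lipschitz. This contradicts the previous paragraph.
\end{proof}

A segment $(I,\delta)$ is \textsl{flat} in the unit direction $v$ if $\langle m(I',\delta),v\rangle$ is the same for all $I'\subseteq I$. Flatness passes to limits. By \eqref{eq:cocycle} it also passes to descendants at time $n$, with $v$ replaced by $\Gamma^nv$. Let $\Phi$ be the set of differences of long segments that are flat in some direction.

\begin{lemma}\label{lem:step}
The set $\Phi$ is a finite subset of $\Q(\beta)$. Moreover, there are $g,\rho,C>0$ with the following property. For each long segment $S=(I,\delta)$ with $\delta\notin\Phi$ and each unit vector $v$, some good interval $I'$ satisfies
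\[
\langle m(I',\delta)-m(S),v\rangle\ge g,
\]
and produces a long descendant of margin $\rho$ whose displacement, at all times up to the final one, is at most $C$.
\end{lemma}

\begin{proof}
Both parts use the following construction. Let long segments $S_k=(I_k,\delta_k)$ converge to $S=(I,\delta)$, and let unit vectors $v_k$ converge to $v$. Suppose that $\delta_k\ne\delta$ and that $S$ is flat in the direction $v$. Let $\rho_0$ be the margin in Lemma~\ref{lem:path} for $\varepsilon=\ell$, and put $\eta_1:=\min(\eta_0,\rho_0/2)$. Choose $n_k$ so that $\eta_k':=\beta^{n_k}(\delta_k-\delta)$ satisfies $\eta_1/\beta<|\eta_k'|\le\eta_1$.

Applied to the middle half of $S$, Lemma~\ref{lem:path} gives a long descendant $(X_k,\delta_k')$ at time $n_k$. Then $(X_k,\delta_k'+\eta_k')$ is a descendant of $S_k$, with the same digits and with margin $\rho_0/2$. Passing to a subsequence, let $X_k\to X$, $\delta_k'\to\delta'$, $\eta'_k\to\eta\neq0$ and $\Gamma^{n_k}v\to v'$. The segment $(X,\delta')$ is flat in the direction $v'$, and for $X'\subseteq X$,
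\begin{equation}\label{eq:split}
\langle m(X',\delta'+\eta),v'\rangle=\langle m(X,\delta'),v'\rangle+\langle m(X'+\delta',\eta),v'\rangle.
\end{equation}
By Lemma~\ref{lem:m}(2), the last term takes both signs.

If $\Phi$ were infinite, we could carry this out with each $S_k$ flat in the direction $v_k$. Then $(X,\delta'+\eta)$ would be flat in the direction $v'$, contrary to \eqref{eq:split}. So $\Phi$ is finite. A flat segment with difference $\delta$ therefore has descendants with equal differences at two times $n<n'$. Then $(\beta^{n'}-\beta^n)\delta\in\Z[\beta]$, and so $\Phi\subset\Q(\beta)$.

Suppose now that the second assertion fails for $(S_k,v_k)$, with $g=\rho=1/k$ and $C=k$. We may assume that $S_k\to S$ and $v_k\to v$. If $S$ is not flat in the direction $v$, then by additivity and Lemma~\ref{lem:m}(1) some good $I'$ has $\langle m(I',\delta)-m(S),v\rangle>0$. This $I'$ works for all large $k$, a contradiction.

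If $S$ is flat in the direction $v$, then $\delta_k\ne\delta$ because $\delta\in\Phi$, and we use the construction. Up to time $n_k$, the descendants of $S$ have differences in $\Phi$ at bounded time gaps. So their displacements are bounded, by \eqref{eq:cocycle}. By Lemma~\ref{lem:m}(1), we can choose $X'$ good for $(X,\delta'+\eta)$ and such that the last term of \eqref{eq:split} is positive. Let $I_k'\subset I_k$ be its preimage at time $0$. By \eqref{eq:cocycle} and the flatness of $S$,
\[
\langle m(I_k',\delta_k)-m(S_k),v_k\rangle\longrightarrow\langle m(X'+\delta',\eta),v'\rangle>0.
\]
The margins are bounded below and the displacements are bounded above, which is again a contradiction.
\end{proof}

\begin{proposition}\label{prop:steer}
There are $R,\rho>0$ with the following property. Let $S=(I,\delta)$ be a long segment such that either $\delta\notin\Q(\beta)$, or $\delta\in\Q(\beta)$ and $|\psi(\delta)|\ge R$. Then, for each $\xi\in V$ and all large $n$, the segment $S$ has a long descendant at time $n$, with margin $\rho$ and with displacement within $R$ of $\xi$.
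\end{proposition}

\begin{proof}
As long as the differences avoid $\Phi$, we can apply Lemma~\ref{lem:step} repeatedly. This gives nested intervals $I=I_0\supset I_1\supset\cdots$, and we put $M_i:=m(I_i,\delta)$. By \eqref{eq:cocycle} we have $|M_{i+1}-M_i|\le C_1$, and we can give $M_{i+1}-M_i$ a component of at least $g$ in any direction we choose. During this step, the displacement stays within a bounded distance of $M_i$.

If $|M_i-\zeta|\ge C_1^2/g$ and we choose the direction towards $\zeta$, then
\[
|M_{i+1}-\zeta|^2\le|M_i-\zeta|^2-C_1^2.
\]
Let $\zeta$ run through closely spaced points of a curve starting at $0$. In this way we can keep the displacement within a fixed distance $R_1$ of the curve at all times, and within $R_1$ of its endpoint at all large times.

If $\delta\notin\Q(\beta)$, then the differences never lie in $\Phi$, and we take any curve ending at $\xi$. If $\delta\in\Q(\beta)$, put $R_2:=R_1+\max_{\varphi\in\Phi}|\psi(\varphi)|$. By \eqref{eq:cocycle}, the differences avoid $\Phi$ if the curve avoids the closed ball of radius $R_2$ about $-\psi(\delta)$. Since $\dim V\ge2$, for $|\psi(\delta)|>R_2$ there is such a curve ending within $R_2+1$ of $\xi$.

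Finally, let $x\in\bigcap_iI_i$, and let $\rho'$ be the margin in Lemma~\ref{lem:step}. For all large $k$, the interval $x+\beta^{-k}(-\rho'/2,\rho'/2)$ produces a descendant at time $k$ of length $\rho'$ and margin $\rho'/2$. By Lemma~\ref{lem:path}, this has a long descendant a fixed number of steps later, and these steps change the displacement by a bounded amount.
\end{proof}

\subsection{An open set without coalescence}

The next lemma uses the absence of matching on the whole of $J$.

\begin{lemma}\label{lem:trap}
For each $\xi\in V$ there is a long segment $(I,d)$, with $d\in\Lambda$ and $|\psi(d)-\xi|\le R+1$, which contains no coalescing pair.
\end{lemma}

\begin{proof}
By \eqref{eq:unbounded}, there are infinitely many $[-\ell,\ell]$-times $j$ for which Proposition~\ref{prop:steer} applies to the segment $((a_j-\ell,a_j+\ell),d_j)$. Use the target $\xi-\psi(d_j)$ and a large time $n_j$ with $|\Gamma^{n_j}\xi-\xi|\le1$. We obtain a long descendant of margin $\rho$ whose difference $d\in\Lambda$ satisfies $|\psi(d)-\xi|\le R+1$. There are finitely many such $d$. So, along a subsequence, these descendants have the form $(I_j,d)$ with $I_j\to I$.

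Suppose that $x\sim x+d$ for some $x\in I$. Increasing $x$ slightly, we may assume that both orbits avoid $0$. For large $j$ we have $x\in I_j$. Hence there is $h$, with $|h|<\ell\beta^{-j}$, such that $T^{j+n_j}$ maps $(h,1+h)$ to $(x,x+d)$.

We check that \eqref{eq:shadow} applies to the points $0$ and $1$ until their orbits meet. For $k\le j$, the point $T^kh-h$ lies between $a_k$ and $T^kh$, and likewise for $1$. At later times both orbits stay at a distance from $\Z$ which is bounded below independently of $j$, while $h\to0$. Thus $\alpha+(\beta-1)h\in J$ has matching for large $j$, a contradiction.
\end{proof}

Lemma~\ref{lem:trap} leaves a bounded error in $\psi(d)$, which the next lemma allows us to remove. Call $\mu$ a \textsl{move} in an open interval $Y$ if $y\sim y+\mu$ for some $y$ with $y,y+\mu\in Y$. This then holds for an open interval of $y$. Moves lie in $\Z[\beta]$, and the negative of a move is a move.

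\begin{lemma}\label{lem:correct}
Let $\lambda\in\Z[\beta]$, and let $X$, $X+\lambda$ and $Y$ be open subintervals of $(0,1)$. Then there are $x\in X$ and a move $\mu$ in $Y$ such that $x\sim x+\lambda+\mu$.
\end{lemma}

\begin{proof}
\textsl{Reduction to small moves.} Call $\lambda$ \textsl{correctable} on $X$ if the conclusion holds for all open subintervals of $X$ and all $Y$. If $\lambda_1$ is correctable on $X$ and $\lambda_2$ is correctable on $X+\lambda_1$, then $\lambda_1+\lambda_2$ is correctable on $X$. Indeed, we first find a small $\mu_1$ and subintervals $X'$ and $Y'$ on which $x\sim x+\lambda_1+\mu_1$ and $y\sim y+\mu_1$ hold throughout. We then correct $\lambda_2$ using the intervals $X'+\lambda_1+\mu_1$ and $Y'+\mu_1$.

The moves in any open interval $X_0\subseteq(0,1)$ generate the group $\Z[\beta]$. To see this, attach to each branch of order $n$ in $X_0$ the value $\sum_{k\le n}\omega_k\beta^{-k}$. If the images of two branches meet, then their values differ by a move. For large $n$ the images form an open cover of $(0,1)$, so all values are congruent modulo the group generated by the moves. Some branch of order $n$ extends by both digits. So this group contains $\beta^{-n-1}$ for all large $n$, and these numbers generate $\Z[\beta]$ because $\beta$ is a unit.

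Take $X_0$ very short. Write $\lambda$ as a sum of moves in $X_0$, ordered so that the partial sums stay within $|X_0|$ of the interval between $0$ and $\lambda$. We see that it suffices to prove the lemma when $\lambda=\kappa$ is a move in $X_0$, and when Lemma~\ref{lem:cover}(2) applies both to $X_0$ and to the convex hull $\widehat X$ of $X\cup(X+\kappa)$. Suppose that it fails for $X$ and $Y$. Shrinking $Y$, we may assume that $|Y|<|X|/3$. Let $X'$ be the middle third of $X$.

\smallskip
\textsl{Sparse sums are moves.} Choose an open interval $X_1$ such that $X_1,X_1+\kappa\subseteq X_0$ and $x\sim x+\kappa$ on $X_1$. By Lemma~\ref{lem:cover}, choose $N$ so that the following hold for all $n\ge N$. Each of $Y$, $X_1$ and $X_1+\kappa$ contains a branch of order $n$ with image $X_0$. The branches of order $n$ in $X'+\kappa$ with image $\widehat X$ have total length at least $c$.

We claim that every finite sum $\sum_{j\ge1}\epsilon_j\beta^{-jN}\kappa$, with $\epsilon_j\in\{0,\pm1\}$, is a move in each of $Y$, $X_1$ and $X_1+\kappa$. Write the sum as $\beta^{-jN}(\pm\kappa+\mu')$, where $\mu'$ is such a sum with fewer terms. By induction, $\mu'$ is a move in $X_1$ and in $X_1+\kappa$. Hence $\pm\kappa+\mu'$ is a move in $X_0$. Pulling back by a branch of order $jN$ proves the claim. In particular, all these sums have modulus less than $|X|/3$.

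\smallskip
\textsl{Counting.} For $A=\{j_1<\dots<j_D\}\subseteq\{1,\dots,n\}$, put $j_0:=0$ and $t_A:=\sum_{j\in A}\beta^{-jN}\kappa$. Let $G_A$ be the set of $w_0\in X'+\kappa$ for which the following recursion can be carried out for $i=1,\dots,D$. The point $w_{i-1}$ lies in a branch of order $(j_i-j_{i-1})N$ with image $\widehat X$, its image $x_i$ lies in $X'$, and $w_i:=x_i+\kappa$. Each step retains a definite proportion of the points, so $|G_A|$ is bounded below independently of $A$ and $n$. Hence some $w_0$ belongs to $G_A$ for at least $cn^D$ sets $A$.

For $w_0\in G_A$, induction on $i$ gives
\[
T^{j_iN}(w_0+t_A)=w_i+\sum_{j\in A,\ j>j_i}\beta^{-(j-j_i)N}\kappa.
\]
Let $w_0\in G_A\cap G_{A'}$ with $A\ne A'$, and suppose that the least element of the symmetric difference is $j_i\in A$. At time $j_iN$, the orbits of $w_0+t_{A'}$ and $w_0+t_A$ are at $x_i+\mu_2\in X$ and at $x_i+\kappa+\mu_1$. Here $\mu_1$ and $\mu_2$ are sums as above with coefficients in $\{0,1\}$. Since $\mu_1-\mu_2$ is a move in $Y$, our assumption implies that these orbits never meet.

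We thus obtain $cn^D$ distinct points $T^{nN}(w_0+t_A)$. By \eqref{eq:orbit}, their differences $\lambda'$ lie in $\Z[\beta]$ and satisfy $|\lambda'|\le1$, $|\lambda'^*|\le C$ and $|\psi(\lambda')|\le Cn$. For large $n$ this contradicts \eqref{eq:lattice}.
\end{proof}

\begin{proposition}\label{prop:O}
There is a non-empty open set $O\subset(0,1)^2$ such that no pair $(x,y)\in O$ with $y-x\in\Lambda$ coalesces.
\end{proposition}

\begin{proof}
Put $P:=\{a_k,b_k:0\le k\le n_1\}$. Let $x,y\in(0,1)$ with $y-x\in\Lambda$, and take the segment $(I,d)$ of Lemma~\ref{lem:trap} for $\xi=\Gamma^{-n_1}\psi(y-x)$. By Lemma~\ref{lem:cover}(1), we have $y=T^{n_1}(u+d)$ for some $u$ in the middle half of $I$. Write $T^{n_1}u=x+\lambda$. Then $\lambda$ lies in the finite set
\[
\mathcal F:=\{\lambda\in\Z[\beta]:|\lambda|\le1,\ |\lambda^*|\le2B,\ |\psi(\lambda)|\le R+1+Cn_1\}.
\]
Moreover,
\begin{equation}\label{eq:companion}
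x+\lambda+\mu\not\sim y+\mu\qquad\text{whenever}\quad|\mu|<\min\big(\ell/2,\operatorname{dist}(\{x+\lambda,y\},P)\big),
\end{equation}
since this pair is then the image of a pair in $(I,d)$.

Choose open intervals $X,Y\subset(0,1)$ and $\varepsilon\in(0,\ell/2)$ such that $|Y|<\varepsilon$, and such that $Y$ and all $X+\lambda$, $\lambda\in\mathcal F$, are at distance at least $\varepsilon$ from $P$. Apply Lemma~\ref{lem:correct} in turn to each $\lambda\in\mathcal F$ with $X+\lambda\subset(0,1)$, shrinking $X$ and $Y$ each time. For each such $\lambda$ we obtain $\mu$, with $|\mu|<\varepsilon$, such that $x\sim x+\lambda+\mu$ and $y\sim y+\mu$ throughout $O:=X\times Y$. A coalescing pair in $O$ with difference in $\Lambda$ would now contradict \eqref{eq:companion}.
\end{proof}

\subsection{Late coalescence is rare}

Let $\mathcal Z$ be the family of long segments none of whose descendants meets $O$. It is compact, and it contains the long descendants of its members. Let $Z$ be the set of differences of its members.

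\begin{lemma}\label{lem:Z}
The set $Z$ is a finite subset of $\Q(\beta)$.
\end{lemma}

\begin{proof}
Since $T$ is mixing, almost every orbit of $T\times T$ meets $O$. By Fubini's theorem, the compact set $Z$ is null.

We first show that Proposition~\ref{prop:steer} applies to no $(I,\delta)\in\mathcal Z$. Suppose that it does. Apply it to a maximal $3R$-separated set of targets in the ball of radius $N$ about $0$, at a common time $n$. The differences $\delta'$ of the resulting descendants give at least $cN^{D-2}$ distinct numbers $\lambda=\beta^n\delta-\delta'\in\Z[\beta]$ with
\begin{equation}\label{eq:many}
\lambda\in\beta^n\delta-Z,\qquad|\lambda^*|\le B,\qquad|\psi(\lambda)|\le N+R.
\end{equation}

Let $\varepsilon>0$ be small. By Minkowski's theorem there is a non-zero $\lambda_0\in\Z[\beta]$ with $|\lambda_0|,|\lambda_0^*|\le\varepsilon$. Multiplying by $\pm\beta^j$ with $j\ge0$, we may assume that $\varepsilon<\lambda_0\le\beta\varepsilon$ and $|\lambda_0^*|\le\varepsilon$. Consider the solutions of \eqref{eq:many} in a given interval of length $\varepsilon$. Their translates by $i\lambda_0$, for $0\le i<1/\varepsilon$, are all distinct. So by \eqref{eq:lattice} there are at most $C\varepsilon N^{D-2}$ such solutions, once $N$ is large in terms of $\varepsilon$. But $Z$ is covered by $o(1/\varepsilon)$ intervals of length $\varepsilon$, and we have a contradiction.

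Thus every $\delta\in Z$ lies in $\Q(\beta)$ and satisfies $|\psi(\delta)|<R$. By \eqref{eq:cocycle} and Lemma~\ref{lem:m}(1), it follows that $|m(I',\delta)|\le C$ for all $(I,\delta)\in\mathcal Z$ and all $I'\subseteq I$.

Suppose that $Z$ is infinite. Take a convergent sequence in $\mathcal Z$ with distinct differences, and use the identity $m(I'+\delta,\eta)=m(I',\delta+\eta)-m(I',\delta)$. We obtain a fixed interval $Y$ and arbitrarily small $\eta>0$ such that
\begin{equation}\label{eq:zygmund}
|m(Y',\eta)|\le C\qquad\text{for all intervals }Y'\subseteq Y.
\end{equation}
Fix a large $[-\ell,\ell]$-time $j$ of $(0,1)$. For a small such $\eta$, choose $n$ so that $h:=\beta^n\eta$ satisfies $\ell/\beta<\beta^{j+1}h\le\ell$. By Lemma~\ref{lem:cover}(2), the interval $Y$ contains a branch of order $n$ with image $(p-h,p+h)$. So the segment $((p-h,p),h)$ is a descendant of $(Y,\eta)$ with zero displacement.

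After $j+1$ further steps, this segment has length at least $\ell/\beta$ and difference $\beta^{j+1}h-d_j$. The total displacement then has norm $|\psi(d_j)|$. By \eqref{eq:mbound}, \eqref{eq:cocycle} and \eqref{eq:zygmund}, this is bounded independently of $j$, contrary to \eqref{eq:unbounded}.
\end{proof}

For $n\ge1$, let $E_n=E_n(\alpha)$ be the set of $x\in[0,1)$ for which there is $d\in\Lambda$ such that $x+d\in[0,1)$ and the orbits of $x$ and $x+d$ first meet at time $n$.

\begin{proposition}\label{prop:decay}
We have $|E_n|=O(n^{-4})$.
\end{proposition}

\begin{proof}
A \textsl{piece of order $k$} of a segment $(I,d)$ is a maximal subinterval of $I$ on which the first $k$ digits of $x$ and $x+d$ are constant. It has length at most $\beta^{-k}$. Call it \textsl{settled} if none of its pairs first meets after time $k$. We claim that, for every long segment $S=(I,d)$ with $d\in\Lambda$, the settled pieces of some order $k\le C\log(2+|\psi(d)|)$ have total length at least $c$.

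Suppose first that $S$ lies in a given compact family disjoint from $\mathcal Z$. By compactness, a subinterval of length bounded below is mapped into $O$. By Proposition~\ref{prop:O}, its pairs never coalesce. Pieces of bounded order fill half of this subinterval, so the claim holds.

Suppose next that $d\in Z$. The interval $I$ contains a member of a fixed finite grid of intervals. For each grid interval and each of the finitely many $d$, either no pair coalesces, or all pairs in some subinterval coalesce at the same time. So the claim holds again.

It remains to treat $S$ very close to some $(I_0,\delta)\in\mathcal Z$, with $\eta:=d-\delta\ne0$. A fixed integer multiple of $\eta$ is a non-zero algebraic integer, and $\eta^*$ is bounded. Taking norms gives
\[
|\eta|\ge c(1+|\psi(d)|)^{2-D}.
\]
Fix $\eta_2\in(0,\ell)$ less than half of every distance between distinct points of $Z$. Choose $k$ with $\eta_2/\beta<\beta^k|\eta|\le\eta_2$. Then $k$ is large, and $k\le C\log(2+|\psi(d)|)$.

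By Lemma~\ref{lem:free}, the time $k$ is free for $x$ and $x+\delta$ for most $x$ in the middle half of $I_0$. For such $x$, the interval $x+\beta^{-k}(-\ell,\ell)$ produces long descendants of $(I_0,\delta)$ and of $S$ with the same digits. The first has its difference in $Z$, so the second has its difference at distance at least $\eta_2/\beta$ from $Z$. Thus a definite proportion of $I$ is covered by pieces of order $k$ to whose images the first case applies. This proves the claim.

Only those $d\in\Lambda$ with $|\psi(d)|\le Cn$ contribute to $E_n$, and there are $O(n^{D-2})$ of them. Fix one, and consider the maximal segment with difference $d$. Up to time $n$, the differences $d'$ of its descendants satisfy $|\psi(d')|\le Cn$. Divide time into blocks of length $\lceil C_2\log n\rceil$, with $C_2$ large.

At the start of each block, discard the pieces whose images are shorter than $n^{-D-3}$. By Lemma~\ref{lem:count}(2), they have total length at most $Cn^{-D-3}$. By Lemma~\ref{lem:free}, half of each remaining piece lies in pieces with long images after $C\log n$ steps. By the claim, a proportion $c$ of it is settled by the end of the block. Hence
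\[
|E_n|\le Cn^{D-2}\big(e^{-cn/\log n}+n\cdot n^{-D-3}\big)=O(n^{-4}).\qedhere
\]
\end{proof}

\subsection{Conclusion of the proof}\label{sec:end}

Proposition~\ref{prop:decay} holds for almost every $\alpha\in J$. So there is a set $A\subseteq J\setminus\Q(\beta)$ of positive measure, consisting of parameters as above, on which $|E_n(\alpha)|\le Cn^{-4}$ with a single constant $C$.

\smallskip
\textsl{Choice of the parameter.} For $k\ge2$, put $i:=\lfloor\sqrt k\rfloor$ and $j:=k-i$. The set $E_i(\alpha)$ is a union of at most $4^i$ possibly empty intervals, indexed by pairs of digit words. By \eqref{eq:orbit}, the lower and upper bounds defining them are Lipschitz in $\alpha$, with constant $1/(\beta-1)$.

Fix $x\in\R$. By Lemma~\ref{lem:count}, the interval $J$ splits into at most $C\beta^j$ intervals on which $\alpha\mapsto T_\alpha^jx$ is affine with slope at least $\beta^{j-1}$. Each of them has length at most $\beta^{1-j}$. As $\alpha\in A$ varies in one of them, the union of the sets $E_i(\alpha)$ has measure at most $C(i^{-4}+4^i\beta^{-j})$. Therefore, uniformly in $x$,
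\[
|\{\alpha\in A:T_\alpha^jx\in E_i(\alpha)\}|\le C(i^{-4}+4^i\beta^{-j})\le Ck^{-2}.
\]

Choose $n\ge2$ such that the sum of these bounds over $k\ge n$ is less than $|A|/2$. Let $\Theta_\alpha$ be the set of $t>0$ such that $T^j_\alpha(1+t)\notin E_i(\alpha)$ for all $k\ge n$. By Fubini's theorem, for each $\varepsilon>0$, the $\alpha\in A$ with $|\Theta_\alpha\cap(0,\varepsilon)|>0$ have measure at least $|A|/2$. These sets of parameters are nested, so some $\alpha$ lies in all of them.

Fix this $\alpha$, and put $\Theta:=\Theta_\alpha\cap(0,\varepsilon)$, where $\varepsilon$ is so small that the first $n$ digits are constant on $[1,1+\varepsilon)$. By the definition of $\Theta_\alpha$, the following holds.
\begin{itemize}
\item[($*$)] If $x\in T(1+\Theta)$, $y\in[0,1)$, $y-x\in\Lambda$ and $x\sim y$, then $T^{n-1}x=T^{n-1}y$.
\end{itemize}

\smallskip
\textsl{A planar extension.} In analogy with the natural extensions used for Pisot numbers \cite{KS}, define $F$ on $Q:=[0,1)\times[-B,0]$ by
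\[
F(x,s):=\big(Tx,\ s/\beta-\omega_1(x)\big).
\]
It maps $Q$ into itself, and it is injective and area-preserving on each side of the line $x=p$. Put $K:=\bigcap_kF^kQ$. Since $F$ is finite-to-one, $F(K)=K$. If $F^k(x,s)=F^k(y,s')$, then \eqref{eq:orbit} gives $y-x\in\Z[\beta]$ and $(y-x)^*=s'-s$, so that $y-x\in\Lambda$.

Put $G:=T(1+\Theta)\times[-B,0]$. By ($*$), if the $F$-orbit of a point of $G$ ever meets that of another point of $Q$, then it does so by time $n-1$. Hence every $F^k$ is injective on $G':=F^{n-1}G\setminus K$. Since $F(K)=K$, it also follows that $F^kG'$ is disjoint from $K$. Therefore
\[
|G'|=|F^kG'|\le|F^kQ\setminus K|\longrightarrow0.
\]
Write $K_x:=\{s:(x,s)\in K\}$. Let $I_i$ be the image of $[-B,0]$ under the successive maps $s\mapsto s/\beta-\omega_k(1)$, for $k=1,\dots,i$, so that $|I_i|=B\beta^{-i}$. The set $F^{n-1}G$ contains $(b_n+\beta^n\Theta)\times I_n$, and so
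\begin{equation}\label{eq:filled}
|I_n\setminus K_{x'}|=0\qquad\text{for almost every }x'\in b_n+\beta^n\Theta.
\end{equation}

In particular $|K|>0$. Since $F$ maps $K$ onto $K$ and preserves area on each of the two sides, Lebesgue measure on $K$ is $F$-invariant. So $x\mapsto|K_x|$ is an invariant density for $T$. By Theorem~\ref{thm:mixing}, we have $|K_x|=c_0f(x)$ almost everywhere. Here $c_0>0$, because $f(0^+)=1$. As the points $a_k$ and $b_k$ are all distinct,
\begin{equation}\label{eq:jump}
f(b_n^-)-f(b_n^+)=\beta^{-n}>0.
\end{equation}

\smallskip
\textsl{The contradiction.} The fibre $K_x$ consists of the sums $-\sum_{i\ge0}\omega_1(x_{-i-1})\beta^{-i}$, taken over all backward orbits $x,x_{-1},x_{-2},\dots$ in $[0,1)$. Let $x<x'<1$, and pull $x'$ back with the digits of such an orbit. Either this gives a backward orbit of $x'$, and the sum lies in $K_{x'}$, or there is a first $i$ with $x_{-i}<1\le x'_{-i}$. In the second case $b_i\in(x,x']$, and the first $i$ digits of $x_{-i}$ are those of $1$, so the sum lies in $I_i$. Thus
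\[
K_x\subseteq K_{x'}\cup\bigcup_{i\,:\,b_i\in(x,x']}I_i.
\]
By \eqref{eq:filled}, for almost every $x<b_n$ and almost every $x'\in b_n+\beta^n\Theta$, we obtain
\[
c_0f(x)\le c_0f(x')+\sum_{i\ne n\,:\,b_i\in(x,x']}B\beta^{-i}.
\]
The set $\Theta$ has positive measure in every neighbourhood of $0$, so we may let $x$ and $x'$ tend to $b_n$. The sum then tends to zero, and we get $f(b_n^-)\le f(b_n^+)$, contrary to \eqref{eq:jump}. Hence the interval $J$ does not exist, and Theorem~\ref{thm:main} is proved.\qed

\begin{thebibliography}{99}

\bibitem{Ba} M.~Barge, The Pisot conjecture for $\beta$-substitutions, \textsl{Ergodic Theory Dynam. Systems} 38 (2018).

\bibitem{BKw} M.~Barge and J.~Kwapisz, Geometric theory of unimodular Pisot substitutions, \textsl{Amer. J. Math.} 128 (2006).

\bibitem{BG} A.~Boyarsky and P.~G\'ora, \textsl{Laws of Chaos}, Birkh\"auser, 1997.

\bibitem{Bo} D.~W.~Boyd, On the beta expansion for Salem numbers of degree 6, \textsl{Math. Comp.} 65 (1996).

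\bibitem{BCK} H.~Bruin, C.~Carminati and C.~Kalle, Matching for generalised $\beta$-transformations, \textsl{Indag. Math.} 28 (2017); arXiv:1610.01872.

\bibitem{BKe} H.~Bruin and G.~Keszthelyi, On co-$\sigma$-porosity of the parameters with dense critical orbits for skew tent maps and matching on generalized $\beta$-transformations, arXiv:2106.04711.

\bibitem{DH} K.~Dajani and Y.~Huang, Approximation properties of the intermediate $\beta$-expansions, arXiv:2409.14428.

\bibitem{FW} N.~J.~Fine and H.~S.~Wilf, Uniqueness theorems for periodic functions, \textsl{Proc. Amer. Math. Soc.} 16 (1965).

\bibitem{G} P.~Glendinning, Topological conjugation of Lorenz maps by $\beta$-transformations, \textsl{Math. Proc. Cambridge Philos. Soc.} 107 (1990).

\bibitem{HK} F.~Hofbauer and G.~Keller, Ergodic properties of invariant measures for piecewise monotonic transformations, \textsl{Math. Z.} 180 (1982).

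\bibitem{KS} C.~Kalle and W.~Steiner, Beta-expansions, natural extensions and multiple tilings associated with Pisot units, \textsl{Trans. Amer. Math. Soc.} 364 (2012).

\bibitem{LSS} B.~Li, T.~Sahlsten and T.~Samuel, Intermediate $\beta$-shifts of finite type, \textsl{Discrete Contin. Dyn. Syst.} 36 (2016).

\bibitem{LSSS} B.~Li, T.~Sahlsten, T.~Samuel and W.~Steiner, Denseness of intermediate $\beta$-shifts of finite type, \textsl{Proc. Amer. Math. Soc.} 147 (2019); arXiv:1709.08035.

\bibitem{Pal} M.~R.~Palmer, \textsl{On the classification of measure preserving transformations of Lebesgue spaces}, Ph.D. thesis, University of Warwick, 1979.

\bibitem{P60} W.~Parry, On the $\beta$-expansions of real numbers, \textsl{Acta Math. Acad. Sci. Hungar.} 11 (1960).

\bibitem{P64} W.~Parry, Representations for real numbers, \textsl{Acta Math. Acad. Sci. Hungar.} 15 (1964).

\bibitem{QSW} B.~Quackenbush, T.~Samuel and M.~West, Periodic intermediate $\beta$-expansions of Pisot numbers, arXiv:2004.13386.

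\bibitem{R} A.~R\'enyi, Representations for real numbers and their ergodic properties, \textsl{Acta Math. Acad. Sci. Hungar.} 8 (1957).

\bibitem{Sch} K.~Schmidt, On periodic expansions of Pisot numbers and Salem numbers, \textsl{Bull. London Math. Soc.} 12 (1980).

\bibitem{SLD} Y.~Sun, B.~Li and Y.~Ding, Subshifts of finite type and matching for intermediate $\beta$-transformations, arXiv:2211.15239.

\end{thebibliography}

\end{document}
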